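\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A 1.8-Approximation Algorithm for the Maximum Carpool Matching Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
The Maximum Carpool Matching problem asks to split the vertices of a weighted directed graph into
drivers and passengers, and to seat passengers with adjacent drivers so that no car is over its
capacity and the total weight of the used arcs is as large as possible. In other words, we look for
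a heaviest packing of vertex-disjoint stars. In the group version of the problem a passenger may
need several seats.

Both versions are APX-hard, and the best known approximation ratios, due to Kutiel and Rawitz
[ESA 2017], are $2$ and $2+\eps$, respectively. We break the barrier of $2$ by giving a deterministic
polynomial-time $1.8$-approximation algorithm for both versions, with arbitrary weights, capacities
and group sizes. The algorithm rounds a configuration linear program using random clocks. Its
main ingredient is a way of timing the invitations sent by a driver, so that each of them comes early
enough to be useful, while any two together are no more likely to interfere than two independent
exponential clocks.
\end{abstract}

\section{Introduction}

A basic task of a ride-sharing service is to decide who travels with whom. If we know in advance
which users drive, this is an assignment problem and can be solved with a flow computation.
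However, a commuter who owns a car is often just as happy to leave it at home, and then the service
has to choose the roles as well. This is captured by the Maximum Carpool Matching problem (MCM).
We are given a directed graph, where the weight of an arc $(v,u)$ is the benefit from $v$ riding with
$u$, and every vertex $u$ has a capacity $c(u)$. The goal is to select vertex-disjoint stars of
maximum total weight, with all arcs directed towards the centres and at most $c(u)$ leaves in a star
centred at $u$. In the Maximum Group Carpool Matching problem (MGCM) the vertices additionally have
sizes, and $c(u)$ bounds the total size of the leaves.

MCM was first approached with heuristics, see Hartman et al.~\cite{Hartman}.
Kutiel~\cite{Kutiel} gave a $3$-approximation algorithm, and a $2$-approximation for unit weights.
Kutiel and Rawitz~\cite{KR} then observed that the weight of the best assignment is a submodular
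function of the set of drivers, so the algorithm of Buchbinder et al.~\cite{BFNS} yields a
$2$-approximation. For MGCM this argument fails, and they obtained a $(2+\eps)$-approximation by local
search. They also proved APX-hardness and improved on the ratio of $2$ when the weights are unit and
the capacities are bounded by a constant. To the best of our knowledge, no ratio below $2$ was known
in general. Submodularity alone cannot give one, because beating $2$ for unconstrained submodular
maximisation takes exponentially many value queries~\cite{FMV}.

Undirected special cases have been studied under other names. Without capacities we obtain the
Spanning Star Forest problem, which Nguyen et al.~\cite{Nguyen} applied to aligning genomic
sequences. They gave a $2$-approximation for arbitrary edge weights, and better ratios are known for
unit weights and for vertex weights~\cite{Nguyen,Chen}. Chakrabarty and Goel~\cite{CG} showed that the
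edge-weighted version, and hence also MCM, is NP-hard to approximate within any factor below $11/10$.
For a common capacity $c\geq 2$, Babenko and Gusakov~\cite{BG} designed a
$\frac94\cdot\frac{c}{c+1}$-approximation algorithm.

We show that MCM and MGCM both admit a deterministic polynomial-time $1.8$-approximation algorithm.
In fact, the sets of passengers that fit in a car may form any family closed under taking subsets,
as long as there is an approximation scheme for finding its most profitable member. We solve a
configuration linear program and let every vertex sample one set of passengers, as is usual for
assignment problems with fixed roles~\cite{DS,FGMS}. The roles are then decided by a race: a vertex
becomes a passenger if it is invited before its own clock rings. Rounding by such races goes back to
Kleinberg and Tardos~\cite{KT} and to the exponential clocks of Buchbinder, Naor and
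Schwartz~\cite{BNS}. Related processes, in which every vertex picks a single neighbour and arrives at
a random time, were analysed for matchings by Fu et al.~\cite{Fu} and by MacRury and Ma~\cite{MM}.

Exponential clocks work well when there are no capacities, and we present this case as a warm-up.
With capacities, their analysis gives nothing better than $2$. We would like the invitations to be sent
earlier, but two invitations competing for the same seat are negatively correlated, and speeding them
up too much invalidates the analysis. We resolve this by choosing the speed of every invitation as a
function of the probability that it is sent at all. We do not claim that $1.8$ is optimal: our
analysis places the integrality gap of the linear program between $1.5$ and $1.799$.

\section{Preliminaries}

Let $G=(V,A)$ be a directed graph on $n$ vertices without loops, where every arc $(v,u)$ has a
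rational weight $w_{vu}\geq 0$. Every vertex $u$ comes with a family $\FF_u$ of sets of its
in-neighbours, called the \emph{loads} of $u$. The family contains the empty set and is closed under
taking subsets. A set $M\subseteq A$ is a \emph{solution} if:
\begin{enumerate}
\item at most one arc of $M$ leaves every vertex,
\item no vertex has both an incoming and an outgoing arc in $M$,
\item for every $u$, the set $\{v:(v,u)\in M\}$ is a load of $u$.
\end{enumerate}
We call the task of finding a solution of maximum weight the Constrained Star Packing problem (CSP),
and denote this weight by $\OPT$. In MCM the loads of $u$ are the sets of at most $c(u)$
in-neighbours, and in MGCM they are the sets of in-neighbours of total size at most $c(u)$.

The families are accessed through an \emph{oracle}. For every fixed $\eps>0$, given $u$ and
nonnegative profits of its in-neighbours, the oracle returns in polynomial time a load of $u$ whose
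profit is at least $1-\eps$ times the maximum. For MCM it suffices to sort the profits, and for MGCM we
use the approximation scheme for the knapsack problem~\cite{IK}. We delete all arcs $(v,u)$ such that
$\{v\}$ is not a load of $u$, and let $W$ be the largest remaining weight, which we may assume to be
positive. Then $W\leq\OPT\leq nW$.

\paragraph{Definitions.}
A \emph{fractional solution} assigns a number $\lambda_{u,T}\geq 0$ to every vertex $u$ and every
nonempty load $T$ of $u$. We write
\[
y_u=\sum_{T}\lambda_{u,T}\qquad\text{and}\qquad x_{vu}=\sum_{T\ni v}\lambda_{u,T}
\]
for the extent to which $u$ drives and to which $v$ rides with $u$. Note that $x_{vu}\leq y_u$, and
that $x_{vu}=0$ if $(v,u)\notin A$. We require that
\begin{equation}\label{eq:lp}
y_v+\sum_{u}x_{vu}\leq 1\qquad\text{for every }v\in V.
\end{equation}
The \emph{value} of a fractional solution is $\sum_{(v,u)\in A}w_{vu}x_{vu}$, and $\LP$ is the
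maximum value. Clearly $\OPT\leq\LP\leq nW$. On a directed triangle with unit weights and
capacities, $\OPT=1$ and $\LP=1.5$.

The linear program has exponentially many variables, but it can be solved approximately by a standard
method, see for example~\cite{FGMS}. We include the argument for completeness.

\begin{lemma}\label{le:lp}
For every fixed $\eps\in(0,\frac12)$, a fractional solution of value at least $(1-2\eps)\OPT$ with
polynomially many nonzero variables can be found in polynomial time.
\end{lemma}

\begin{proof}
The dual program minimises $\sum_v\pi_v$ subject to $\pi\geq 0$ and
$\pi_u\geq\sum_{v\in T}(w_{vu}-\pi_v)$ for every nonempty load $T$ of every $u$. Given a number $B$, we
run the ellipsoid method~\cite{GLS} on these constraints together with $\sum_v\pi_v\leq B$. To test a
point $\pi\geq0$ with $\sum_v\pi_v\leq B$, we call the oracle for every $u$ with profits
$\max\{w_{vu}-\pi_v,0\}$ and discard the vertices of profit zero from the returned load. If the profit
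exceeds $\pi_u$, we have found a violated constraint. If this happens for no $u$, then $\pi/(1-\eps)$
is dual feasible, and we stop knowing that $\LP\leq B/(1-\eps)$. If we never stop in this way, the
method finds polynomially many constraints that are infeasible together. By duality, the primal
program restricted to the corresponding variables has value greater than $B$, and we solve it
explicitly. Binary search over $B\in[0,nW]$ with precision $\eps W$ gives a fractional solution of
value at least $(1-\eps)\LP-\eps W\geq(1-2\eps)\OPT$.
\end{proof}

For the rest of the paper we fix a fractional solution.

\section{Clock Algorithm}

Every vertex $q$ draws, independently of the other vertices, a random \emph{schedule}. It consists of
an \emph{own time} $\sigma_q\in[0,\infty)$ and of an \emph{invitation time} $t_{vq}\in[0,\infty]$ for
every $v\neq q$. We think that $q$ invites $v$ to its car at time $t_{vq}$, and we require that the set
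$\{v:t_{vq}<\infty\}$ is a load of $q$. A vertex drives if its own time precedes all invitations that it
receives. Otherwise it answers the earliest invitation, which succeeds if the sender drives. See
Algorithm~\ref{alg:clocks}.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Function{Clocks}{}
\State every vertex draws its schedule
\State $D:=\{u:\sigma_u<t_{uq}\text{ for all }q\neq u\}$
\State $M:=\emptyset$
\For{every arc $(v,u)$ with $u\in D$}
  \If{$t_{vu}<\sigma_v$ and $t_{vu}<t_{vq}$ for all $q\notin\{u,v\}$}
    \State $M:=M\cup\{(v,u)\}$
  \EndIf
\EndFor
\State \Return $M$
\EndFunction
\end{algorithmic}
\caption{Choosing the roles by a race.}
\label{alg:clocks}
\end{algorithm}

The returned set is always a solution. Indeed, if $(v,u)\in M$ then $u\in D$ and $v\notin D$, the
vertex $u$ is the unique earliest sender of an invitation to $v$, and $t_{vu}$ is finite, so the
passengers of $u$ form a subset of a load.

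For $(v,u)$ to be taken, nobody may invite $v$ or $u$ too early. The invitations sent by a single
vertex are dependent, so we need to control them in pairs. Let $\kappa>0$ be a parameter. We call the
distribution of the schedules \emph{$\kappa$-slow} if for all $s,t\geq 0$:
\begin{align}
\Pr[\sigma_q>t\text{ and }t_{uq}>s]&\geq e^{-(y_q+\kappa)t-x_{uq}s}
  &&\text{for all distinct }q,u,\label{eq:s1}\\
\Pr[t_{vq}>t\text{ and }t_{uq}>s]&\geq e^{-x_{vq}t-x_{uq}s}
  &&\text{for all distinct }q,u,v.\label{eq:s2}
\end{align}
The role of $\kappa$ is to give a vertex with small $y_q$ a reasonable chance to drive.

\begin{lemma}\label{le:race}
Assume that the schedules are $\kappa$-slow. Conditioned on any schedule of $u$ with
$t_{vu}=t<\infty$ and $\sigma_u=s$, the arc $(v,u)$ is taken with probability at least
\[
e^{-(1+\kappa-x_{vu})t-(1-y_u)s}.
\]
\end{lemma}

\begin{proof}
The arc is taken if the schedule of $v$ satisfies $\sigma_v>t$ and $t_{uv}>s$, and the schedule of every
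$q\notin\{u,v\}$ satisfies $t_{vq}>t$ and $t_{uq}>s$. These events concern different schedules, so they
are independent. By \eqref{eq:s1} and \eqref{eq:s2}, all of them hold with probability at least
\[
\exp\Big(-\Big(y_v+\kappa+\sum_{q\neq u}x_{vq}\Big)t-\Big(\sum_{q}x_{uq}\Big)s\Big).
\]
It remains to apply \eqref{eq:lp} to $v$ and to $u$.
\end{proof}

The bound does not depend on $y_v$. Thus we can forget about the rest of the graph and design the
schedule of a single driver, making it as early as \eqref{eq:s1} and \eqref{eq:s2} permit.

\section{Algorithm for Unbounded Capacities}\label{se:unbounded}

Suppose for now that every set of in-neighbours is a load. Then a vertex $q$ can invite everybody. It
draws a number $r_q$ from the exponential distribution with mean $1$ and sets
$\sigma_q=r_q/(y_q+\kappa)$ and $t_{vq}=r_q/x_{vq}$, where $t_{vq}=\infty$ if $x_{vq}=0$. Each of the
events in \eqref{eq:s1} and \eqref{eq:s2} says that $r_q$ exceeds the larger of two nonnegative numbers.
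The larger number is at most their sum, so the schedules are $\kappa$-slow.

Consider an arc $(v,u)$ with $x=x_{vu}>0$ and let $y=y_u$. By Lemma~\ref{le:race}, it is taken with
probability at least
\[
\int_0^\infty e^{-r}\exp\Big(-\frac{1+\kappa-x}{x}\,r-\frac{1-y}{y+\kappa}\,r\Big)\,dr
=\frac{x}{1+\kappa+x\,\frac{1-y}{y+\kappa}}.
\]
Because $x\leq y$, the denominator is at most
\[
1+\kappa+\frac{y(1-y)}{y+\kappa}=2+3\kappa-(y+\kappa)-\frac{\kappa(1+\kappa)}{y+\kappa}
\leq 2+3\kappa-2\sqrt{\kappa(1+\kappa)},
\]
which equals $1.625$ for $\kappa=\frac18$. Hence the expected weight of the solution is at least the
value of the fractional solution divided by $1.625$.

\section{1.8-approximation}

In general, a vertex $q$ has to commit to a single load $T_q$. It chooses $T_q=T$ with probability
$\lambda_{q,T}/y_q$, and $T_q=\emptyset$ if $y_q=0$. We write $z_{vq}=\Pr[v\in T_q]$, so that
$x_{vq}=z_{vq}y_q$. The question is when to invite the members of $T_q$, and the two obvious answers
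both fail.

If we invite them at an exponentially distributed time with rate $y_q$, the invitations come too late.
For $y_u=\frac12$ and $x_{vu}\to 0$, repeating the calculation from Section~\ref{se:unbounded} guarantees
only a fraction $(\frac12+\kappa)/(1+\kappa)^2\leq\frac12$ of $x_{vu}$. If we invite them at a time
distributed uniformly in $[0,1/y_q]$, the invitations come too early. For example, let
$\lambda_{q,\{u\}}=\lambda_{q,\{v\}}=\frac12$. Then the probability that $q$ invites neither $u$ nor $v$
by time $t\in(0,1]$ is $1-t<e^{-t}$, which violates \eqref{eq:s2}. Note, however, that the first example
needs $z_{vu}$ to be small, while the second one needs $z_{uq}$ and $z_{vq}$ to be large.

\paragraph{Timing the invitations.}
From now on $\kappa=0.1$. For every pair with $z_{vq}>0$ we define
\[
\gamma_{vq}=\frac{3z_{vq}}{1+z_{vq}}
\]
and draw the schedules as shown in Algorithm~\ref{alg:schedule}. The invitation time is nearly uniform
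when $z_{vq}$ is close to $0$ and exponential when $z_{vq}=\frac12$. For $z_{vq}>\frac12$ it is later still,
and the invitation is sometimes withheld.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Function{DrawSchedule}{$q$}
\State choose the load $T_q$ and, independently, a uniformly random $\xi_q\in(0,1)$
\State $\sigma_q:=-\ln(1-\xi_q)/(y_q+\kappa)$
\For{every $v\neq q$}
  \If{$v\in T_q$ and $\gamma_{vq}\xi_q<1$}
    \State $t_{vq}:=-\ln(1-\gamma_{vq}\xi_q)/(\gamma_{vq}y_q)$
  \Else
    \State $t_{vq}:=\infty$
  \EndIf
\EndFor
\EndFunction
\end{algorithmic}
\caption{The schedule of a vertex $q$.}
\label{alg:schedule}
\end{algorithm}

\begin{lemma}\label{le:slow}
The schedules produced by \textsc{DrawSchedule} are $\kappa$-slow.
\end{lemma}

\begin{proof}
We use the following instance of Jensen's inequality. If $m_1,m_2\geq0$ and $m_1+m_2\leq 1$, then for
all real $a_1,a_2$
\begin{equation}\label{eq:jensen}
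1-m_1(1-e^{-a_1})-m_2(1-e^{-a_2})\geq e^{-m_1a_1-m_2a_2}.
\end{equation}
Fix $q$. Consider a vertex $u$ with $x=x_{uq}>0$ and a time $s\geq0$. Write $z=z_{uq}$ and
$\gamma=\gamma_{uq}$, and let $m=z/\gamma=(1+z)/3$, so that $\gamma y_q=x/m$. Then $t_{uq}\leq s$ holds
exactly when $u\in T_q$ and $\xi_q\leq\beta$, where the \emph{threshold} $\beta$ is
\begin{equation}\label{eq:threshold}
\beta=\min\Big\{1,\ \frac{1-e^{-xs/m}}{\gamma}\Big\}.
\end{equation}
In particular, by \eqref{eq:jensen} with $m_2=0$,
\begin{equation}\label{eq:single}
\Pr[t_{uq}>s]=1-z\beta\geq 1-m(1-e^{-xs/m})\geq e^{-xs}.
\end{equation}

We first prove \eqref{eq:s1}. We have $\sigma_q>t$ exactly when $\xi_q>\beta_0$, where
$1-\beta_0=e^{-(y_q+\kappa)t}$. If $x_{uq}=0$ then $t_{uq}=\infty$ and we are done. Otherwise, because
$\max\{\beta-\beta_0,0\}\leq\beta(1-\beta_0)$, the probability in \eqref{eq:s1} is
\[
1-\beta_0-z\max\{\beta-\beta_0,0\}\geq(1-\beta_0)(1-z\beta),
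\]
and \eqref{eq:single} gives the claim.

Now we prove \eqref{eq:s2}. If $x_{vq}=0$ or $x_{uq}=0$, it follows from \eqref{eq:single}. Otherwise, let
$x_1,z_1,\gamma_1,m_1,\beta_1$ be the above quantities for the vertex $v$ and time $t$, and let
$x_2,z_2,\gamma_2,m_2,\beta_2$ be those for $u$ and $s$. The claim is symmetric, so we can assume that
$\beta_1\geq\beta_2$. Then the event in \eqref{eq:s2} fails with probability $z_1\beta_1+z'\beta_2$, where
\[
z'=\Pr[u\in T_q\text{ and }v\notin T_q]\leq\min\{z_2,\,1-z_1\}.
\]
Let $m'=z'/\gamma_2$. We have $m'\leq z_2/\gamma_2=m_2$, and also
\[
m'=\frac13\Big(\frac{z'}{z_2}+z'\Big)\leq\frac{1+(1-z_1)}{3}=1-m_1.
\]
Therefore \eqref{eq:jensen} can be applied with the weights $m_1$ and $m'$. Together with
\eqref{eq:threshold}, it gives
\begin{align*}
1-z_1\beta_1-z'\beta_2&\geq 1-m_1(1-e^{-x_1t/m_1})-m'(1-e^{-x_2s/m_2})\\
&\geq e^{-x_1t-(m'/m_2)x_2s}\geq e^{-x_1t-x_2s}.\qedhere
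\end{align*}
\end{proof}

\paragraph{Probability of taking an arc.}
Fix an arc $(v,u)$ with $x_{vu}>0$ and abbreviate $y=y_u$, $z=z_{vu}$ and $\gamma=\gamma_{vu}$. Define
\[
\alpha=\frac{1.1-zy}{y},\qquad p=\frac{1-y}{y+0.1},\qquad f(\xi)=(1-\gamma\xi)^{\alpha/\gamma}(1-\xi)^{p},
\]
and note that $\alpha>0$ and $p\geq 0$. Condition on $T_u=T$ for a load $T\ni v$ and on $\xi_u=\xi$, where
$\gamma\xi<1$. Substituting the resulting values of $t_{vu}$ and $\sigma_u$ into Lemma~\ref{le:race} shows that
$(v,u)$ is taken with probability at least $f(\xi)$. Hence
\begin{equation}\label{eq:J}
\Pr[(v,u)\in M\mid T_u=T]\geq J,\qquad\text{where }J=\int_0^{\min\{1,1/\gamma\}}f(\xi)\,d\xi .
\end{equation}
Our goal is to show that $J\geq y/1.799$. The estimates will involve the function
$N(y)=2.2-\frac{0.11}{y+0.1}$ through the identities
\begin{equation}\label{eq:N}
y(p+1)=N(y)-1.1\qquad\text{and}\qquad y\alpha=1.1-zy.
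\end{equation}
We start with the only numerical inequality that we need.

\begin{lemma}\label{le:numeric}
For all $y,\omega\in[0,1]$ we have $N(y)-1.1\omega-0.453\,y(1-\omega)\leq 1.799\,e^{-0.51\omega}$.
\end{lemma}

\begin{proof}
Let $d=y-0.4$. Then
\[
N(y)=1.98+0.44d-\frac{0.44d^2}{y+0.1}\leq 1.98+0.44d-0.4d^2.
\]
Substituting this and then maximising over $d$, we bound the left-hand side by
\begin{align*}
1.7988-0.9188\omega+(0.453\omega-0.013)d-0.4d^2
&\leq 1.7988-0.9188\omega+\frac{(0.453\omega-0.013)^2}{1.6}\\
&\leq 1.799-0.9188\omega+0.13\omega^2,
\end{align*}
where the last step uses $(0.453\omega-0.013)^2\leq 0.453^2\omega^2+0.013^2$. On the other hand,
$e^{-a}\geq 1-a+a^2/2-a^3/6\geq 1-a+a^2/3$ for $a\in[0,1]$, so the right-hand side is at least
$1.799-0.918\omega+0.15\omega^2$.
\end{proof}

\begin{lemma}\label{le:integral}
$J\geq y/1.799$.
\end{lemma}

\begin{proof}
We distinguish two cases, depending on $\gamma$.
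\begin{enumerate}
\item Suppose that $\gamma\geq 1$. By Bernoulli's inequality, $1-\xi\geq(1-\gamma\xi)^{1/\gamma}$ for
$\xi\in[0,1/\gamma]$, so
\[
J\geq\int_0^{1/\gamma}(1-\gamma\xi)^{(\alpha+p)/\gamma}\,d\xi=\frac{1}{\alpha+p+\gamma}.
\]
By \eqref{eq:N}, this means that $y/J\leq N(y)-y(1+z-\gamma)$. Furthermore,
\[
1+z-\gamma=(1+z)+\frac{3}{1+z}-3\geq 2\sqrt3-3>0.453,
\]
so Lemma~\ref{le:numeric} with $\omega=0$ gives $y/J\leq 1.799$.

\item Suppose that $\gamma<1$. We will exhibit a function $F$ with $F(0)=1$, $F(1)=0$ and
$-yF'\leq 1.799f$ on $(0,1)$. Integrating the last inequality then gives $y\leq 1.799J$. Let
\[
\omega=\omega(\xi)=\frac{(1-\gamma)\xi}{1-\gamma\xi}\qquad\text{and}\qquad
F(\xi)=(1-\xi)f(\xi)\,e^{0.51\omega}.
\]
The function $F$ is continuous on $[0,1]$ and has the required values at the endpoints. For
$\xi\in(0,1)$ we have $\omega\in(0,1)$, and
\[
1-\omega=\frac{1-\xi}{1-\gamma\xi},\qquad
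(1-\xi)\,\omega'=\frac{(1-\omega)(1-\gamma)}{1-\gamma\xi}\geq(1-\omega)(1-\gamma).
\]
Differentiating $F$, we obtain
\begin{align*}
-F'&=f\,e^{0.51\omega}\Big(p+1+\alpha\,\frac{1-\xi}{1-\gamma\xi}-0.51(1-\xi)\,\omega'\Big)\\
&\leq f\,e^{0.51\omega}\Big(p+1+(1-\omega)\big(\alpha-0.51(1-\gamma)\big)\Big).
\end{align*}
After multiplying by $y$ and using \eqref{eq:N}, this becomes
\[
-yF'\leq f\,e^{0.51\omega}\Big(N(y)-1.1\omega-y(1-\omega)\big(z+0.51(1-\gamma)\big)\Big).
\]
Finally,
\[
z+0.51(1-\gamma)=(1+z)+\frac{1.53}{1+z}-2.02\geq 2\sqrt{1.53}-2.02>0.453,
\]
so $-yF'\leq 1.799f$ by Lemma~\ref{le:numeric}.\qedhere
\end{enumerate}
\end{proof}

Recall that $u$ chooses the load $T$ with probability $\lambda_{u,T}/y_u$. Combining \eqref{eq:J} with
Lemma~\ref{le:integral} and summing over all loads containing $v$, we get the following.

\begin{corollary}\label{co:arc}
With the schedules of \textsc{DrawSchedule}, \textsc{Clocks} takes every arc $(v,u)$ with probability at
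least $x_{vu}/1.799$. In particular, $\LP\leq 1.799\cdot\OPT$.
\end{corollary}

\paragraph{Derandomisation.}
So far the algorithm uses random real numbers. We first make the sample space of every vertex small,
and then apply the method of conditional expectations. Let $\delta=10^{-5}n^{-5}$ and
$L=\lceil 10\ln(1/\delta)\rceil$. We replace every finite time $s$ with
$\min\{L,\delta\lfloor s/\delta\rfloor\}$, and $\infty$ with $L$. All comparisons in \textsc{Clocks} are
strict, so an invitation at time $L$ is never accepted and the result is still a solution.

Call an outcome \emph{bad} if, before rounding, some own time is at least $L$, or two finite times from
the schedules of different vertices differ by at most $\delta$. Each of the inequalities that put an arc
into $M$ compares times from two different schedules, and its smaller side is at most some own time. Hence,
unless the outcome is bad, every arc taken before rounding is also taken afterwards. An own time is
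exponential with rate between $0.1$ and $1.1$, so it is at least $L$ with probability at most $\delta$, and its
density is at most $1.1$. By \eqref{eq:threshold}, the density of an invitation time on $[0,\infty)$ is at most
$1$. There are $n^2$ times, so the outcome is bad with probability at most
$n\delta+\frac{n^4}{2}\cdot 2.2\delta\leq 3n^4\delta$. No solution weighs more than $nW$, so the expected
weight drops by at most $3\cdot10^{-5}W$.

For a fixed load $T_q$, each of the $n$ rounded times of $q$ is a nondecreasing step function of $\xi_q$
with at most $L/\delta$ breakpoints. They are of the form $1-e^{-(y_q+\kappa)s}$ or \eqref{eq:threshold},
where $s$ is a multiple of $\delta$. We replace them with rational approximations with error at most
$\delta^2/L$, which can be computed in polynomial time. This changes the schedule of $q$ with probability at
most $n\delta$, and so costs at most $n^2\delta\cdot nW\leq10^{-5}W$ in expectation. By Lemma~\ref{le:lp} only
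polynomially many loads are used, so every vertex now draws its schedule from an explicit list of polynomial
length with rational probabilities.

The probability of taking an arc $(v,u)$ is a sum, over the schedules of $u$, of products of probabilities
that each concern one other vertex, as in the proof of Lemma~\ref{le:race}. This stays true when the schedules
of some vertices are fixed. Thus all conditional expectations of the weight can be computed exactly in
polynomial time, and we can fix the schedules one by one without decreasing the expectation. Using
Lemma~\ref{le:lp} with $\eps=10^{-4}$ and Corollary~\ref{co:arc}, we end with a solution of weight at least
\[
\Big(\frac{1-2\cdot10^{-4}}{1.799}-4\cdot10^{-5}\Big)\OPT\geq 0.5557\cdot\OPT\geq\frac{\OPT}{1.8}.
\]

\begin{theorem}
Given an oracle for the families of loads, Constrained Star Packing can be approximated within a factor
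of $1.8$ in deterministic polynomial time.
\end{theorem}

\begin{corollary}
Maximum Carpool Matching and Maximum Group Carpool Matching admit deterministic polynomial-time
$1.8$-approximation algorithms, for arbitrary nonnegative weights, capacities and sizes.
\end{corollary}

\end{document}
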